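\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\makeatletter\@addtoreset{equation}{section}\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

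\title{\bf Orbital stability in the intermediate NLS equation:
dark and black multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We subtract from the energy of the defocusing intermediate NLS equation
a conserved quantity built from the eigenvalues of its Lax pair. The
resulting functional is nonnegative on the whole energy space and
vanishes at the dark multi-solitons. From this variational principle,
which involves no constraint, we deduce that all multi-solitons,
including those that contain a black soliton, are orbitally stable in
the energy space at every finite depth.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The aim of this paper is to prove for a nonlocal model an analogue of the
result of Gallay and Pelinovsky \cite{GP} on the stability of the black
soliton of the cubic NLS equation. The model is the defocusing
intermediate nonlinear Schr\"odinger equation
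\begin{equation}
\label{inls}
  i u_t + u_{xx} \,=\, u\,(\cK - i\partial_x)\bigl(|u|^2-1\bigr), \qquad
  \cK \,=\, D\coth(hD), \quad D \,=\, -i\partial_x,
\end{equation}
where $u(x,t) \in \C$ and the depth $h \in (0,\infty)$ is fixed. Up to
elementary changes of variables, this is the integrable equation derived
in \cite{Pe} for the envelope of internal waves in a stratified fluid.
Its formal limits are the cubic defocusing NLS equation as $h \to 0$ and
the defocusing Calogero--Moser derivative NLS equation as $h \to \infty$.
We consider solutions whose modulus tends to one at infinity. Any other
nonzero limit reduces to this one by a scaling that changes $h$.

It is convenient to remove the term $i\partial_x$. If $u$ solves
\eqref{inls}, then $\partial_t|u|^2 + \partial_x(2\Im(\bar u u_x) + |u|^4)
= 0$, so there is a real function $\chi$ with $2\chi_x = |u|^2-1$ and
$2\chi_t = 1 - |u|^4 - 2\Im(\bar u u_x)$. A direct calculation shows that
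$\psi(x,t) = (e^{i\chi}u)(x+t,t)$ satisfies
\begin{equation}
\label{eq}
  i\psi_t + \psi_{xx} \,=\, W\psi, \qquad
  W \,=\, \cK\eta + \tfrac14\bigl(|\psi|^4-1\bigr), \qquad
  \eta \,=\, |\psi|^2-1.
\end{equation}
We work with this form of the equation. Its Hamiltonian is the energy
\begin{equation}
\label{energy}
  E(\psi) \,=\, \int_\R \Bigl(|\psi_x|^2 + \frac12\,\eta\,\cK\eta
  + \frac1{12}\,\eta^2(\eta+3)\Bigr)\dd x,
\end{equation}
which is finite on the space $X = \{\psi \in H^1_{\rm loc}(\R) : \psi_x
\in L^2(\R),\ \eta \in L^2(\R)\}$.

The speed of sound is $c_* = (1+2/h)^{1/2}$. Given $c \in (-c_*,c_*)$, we
define $\gamma \in (0,\frac{\pi}{2h})$, $p$ and $\omega$ by
\begin{equation}
\label{param}
  c^2 \,=\, 1 - 4\gamma^2 + 4\gamma\cot(2h\gamma), \qquad
  p \,=\, \frac c2 + i\gamma, \qquad
  \omega \,=\, \frac{|p^2-\frac14|}{p^2-\frac14}.
\end{equation}
The first equation has a unique root, because its right-hand side
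decreases from $c_*^2$ to $-\infty$. Let $\bc = (c_1,\dots,c_N)$ be
distinct speeds in $(-c_*,c_*)$, and let $\ba \in \R^N$. The dark
$N$-soliton profile is
\begin{equation}
\label{soliton}
  \phi_{\bc,\ba}(x) \,=\, \frac{\sum_J \kappa_J \prod_{j\in J}\omega_j s_j(x)}
  {\bigl|\sum_J \kappa_J \prod_{j\in J} e^{-2ih\gamma_j}s_j(x)\bigr|},
  \qquad s_j(x) \,=\, e^{2\gamma_j(x-a_j)},
\end{equation}
where $J$ runs over all subsets of $\{1,\dots,N\}$, and $\kappa_J$ is the
product of the numbers $\kappa_{jk} = |p_j-p_k|^2/|p_j-\bar p_k|^2$ over
the pairs $j<k$ in $J$. The function $\phi_{\bc,\ba+t\bc}$ solves
\eqref{eq}. Solutions of this type were found in \cite{Pe,Ma1}, and all
the properties that we need are proved below. We denote by $\cM_\bc$ the
set of the functions $e^{i\theta}\phi_{\bc,\ba}$ with $\theta \in \R$ and
$\ba \in \R^N$. For $N=1$ and $c=0$ we obtain, up to a sign, the black
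soliton
\[
  \frac{\sinh(\gamma x)}{(\sinh^2(\gamma x) + \cos^2(h\gamma))^{1/2}},
  \qquad 2\gamma \,=\, \cot(h\gamma).
\]

For the cubic NLS equation, the stability of dark solitons is well
understood. We refer to \cite{Lin} for nonzero speeds, to
\cite{BGSS,GZ,GS,GP} for the black soliton, and to \cite{BGS} for chains
of well-separated solitons. A class of nonlocal cubic equations with
bounded interaction symbols is treated in \cite{dLM}. Much less is known
for \eqref{inls}. A formal spectral transform was developed in \cite{PG},
and the Cauchy problem has been studied for decaying data \cite{dMP,CFL}
and on a nonzero background \cite{ABIK}. At infinite depth, Matsuno
\cite{Ma2} studied the linear stability of the dark multi-solitons, Chen
and Pelinovsky \cite{CP} considered the constant background, periodic
waves and breathers, and Sun \cite{Sun} recently analyzed the dark
multi-solitons of the focusing equation. As far as we know, nonlinear
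stability has not been established for any dark soliton of \eqref{inls},
even when $N=1$. The classical approach by constrained minimization
meets two obstacles. The momentum is not defined on all of $X$, and the
Hessian of the action is a nonlocal operator, to which Sturm's theory
does not apply.

The idea of \cite{GP} is to dispense with the momentum, and to combine
the energy with a conserved quantity supplied by integrability, so that
the soliton becomes a minimizer without any constraint. Our functional has
a similar form, with a second quantity taken from the spectral problem
\begin{equation}
\label{lax}
  (D-\lambda)f + \psi m \,=\, 0, \qquad \bar\psi f \,=\, 2\tanh(hD)\,m,
\end{equation}
which is a reformulation of the one in \cite{PG}. When $\psi = 1$, it has
the spectral gap $(-\lambda_*,\lambda_*)$, where $\lambda_* =
\min_{\xi>0}(\xi + \half\coth(h\xi))$. By an {\em eigenvalue} of $\psi
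\in X$ we always mean a number $\lambda$ in this gap for which
\eqref{lax} has a nonzero solution $(f,m) \in H^1(\R)\times L^2(\R)$.
We shall see that eigenvalues are simple and conserved, and that
\[
  \lambda(c) \,=\, \frac c2 + \frac1{2h}\log\Bigl|\frac{2p+1}{2p-1}\Bigr|
\]
maps $(-c_*,c_*)$ bijectively onto the gap. Let $\cE(c) > 0$ be the
energy of the single soliton with speed $c$. Our Lyapunov functional is
\begin{equation}
\label{Lamdef}
  \Lambda(\psi) \,=\, E(\psi) - \sum \cE(c),
\end{equation}
where the sum is over all $c$ such that $\lambda(c)$ is an eigenvalue of
$\psi$. The first result says that $\Lambda$ is nonnegative on $X$ and
vanishes at every multi-soliton.

\begin{proposition}
\label{prop-main}
Let $c_1,\dots,c_N \in (-c_*,c_*)$ be distinct. If $\lambda(c_1),\dots,
\lambda(c_N)$ are eigenvalues of $\psi \in X$, then
\begin{equation}
\label{ineq}
  E(\psi) \,\ge\, \sum_{j=1}^N \cE(c_j).
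\end{equation}
The functions with these eigenvalues for which equality holds are exactly
the elements of $\cM_\bc$. Moreover, $\cE(c) = h\gamma\,(c_*^2 - c^2 +
\frac43\gamma^2)$.
\end{proposition}

In \cite{GP}, positivity comes from writing the second variation as a sum
of squares. Here the corresponding step is nonlinear: the difference of
the two sides of \eqref{ineq} is bounded from below by the energy of an
explicit Darboux transform of $\psi$, see \eqref{remainder}.

As in \cite{GP}, slow variations of the phase cost almost no energy, and
the distance must allow for them. Since the solitons move apart, a
constant phase is not sufficient. We set
\begin{equation}
\label{distance}
  d(\psi,\phi) \,=\, \inf_{\theta \in H^1_{\rm loc}(\R,\R)}
  \Bigl(\|\psi - e^{i\theta}\phi\|_{H^1(\R)} + \|\theta_x\|_{L^2(\R)}\Bigr).
\end{equation}
By a {\em weak solution} of \eqref{eq} on an open interval $I \ni 0$ we
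mean a continuous function $\psi : \R\times I \to \C$ that satisfies
\eqref{eq} in the sense of distributions, with $\psi(t) \in X$ and
$E(\psi(t)) \le E(\psi(0))$ for all $t \in I$. Our main result is:

\begin{theorem}
\label{theorem-main}
Fix $h > 0$, $N \ge 1$, and distinct speeds $c_1,\dots,c_N \in
(-c_*,c_*)$. For every $\epsilon > 0$ there is a $\delta > 0$ with the
following property. Suppose that $\psi_0 \in X$ satisfies
\begin{equation}
\label{bound-initial}
  d(\psi_0,\phi_{\bc,\ba_0}) \,\le\, \delta \qquad
  \hbox{for some } \ba_0 \in \R^N.
\end{equation}
Then \eqref{eq} has a weak solution on $\R$ with initial data $\psi_0$.
For every weak solution $\psi$ with these initial data, and every $t$ in
its interval of definition, there exists $\ba(t) \in \R^N$ such that
\begin{equation}
\label{bound-final}
  d\bigl(\psi(t),\phi_{\bc,\ba(t)}\bigr) \,\le\, \epsilon.
\end{equation}
\end{theorem}

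\begin{remark}
The number $\delta$ does not depend on $\ba_0$. The solitons need not be
ordered or separated, so the estimate holds through their collisions, and
one of them may be black. When $N=1$, the exponential decay of
$\partial_x\phi_{c,a}$ allows one to freeze $\theta$ at the center of the
soliton, and \eqref{bound-final} gives stability modulo translations and
constant phases in the usual distance of \cite{BGSS,GS}.
\end{remark}

\begin{remark}
We neither prove nor use uniqueness of weak solutions. Any solution of
\eqref{inls} with $u_x \in C(I,H^1)$ and $|u|^2-1 \in C(I,L^2)$ gives a
solution of \eqref{eq} with constant energy, hence a weak solution. Since
$2\chi_x = \eta$, the gauge transformation and its inverse are Lipschitz
for $d$ on sets of bounded energy. Theorem~\ref{theorem-main} therefore
holds for such solutions of the original equation as well.
\end{remark}

\begin{remark}
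Several ideas are borrowed. The passage from a sharp inequality
involving eigenvalues to the stability of multi-solitons, by splitting a
sequence into profiles and gluing them together again, follows Killip and
Vi\c{s}an \cite{KV} for the KdV equation and Badreddine, Killip, and
Vi\c{s}an \cite{BKV} for the Benjamin--Ono equation. Removing eigenvalues
to prove a sharp spectral inequality is the method of Benguria and Loss
\cite{BL}. The transformation of Section~\ref{sec:darboux} is a version
of double commutation \cite{Ge}, in the matrix form of \cite{Sa}. Distances
that allow the phase to vary appear in \cite{KL,BdR}. What is specific to
the present problem is a matrix function $\Omega$ that has positive
imaginary part in a strip. It takes the place of ODE arguments and of
scattering theory.
\end{remark}

The paper has four more sections. In Section~\ref{sec:eigen} we prove
that the eigenvalues are simple, continuous, and conserved.
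Section~\ref{sec:darboux} introduces the Darboux transformation and uses
it to describe the multi-solitons. Proposition~\ref{prop-main} is proved
in Section~\ref{sec:positive}, and Theorem~\ref{theorem-main} in
Section~\ref{sec:stability}.

\section{Conservation and continuity of the eigenvalues}
\label{sec:eigen}

The symbol of $\cK$ can be written as $h^{-1} + \int_\R (1-\cos\xi y)B(y)
\dd y$, where $B(y) = \pi\bigl(2h\sinh\frac{\pi y}{2h}\bigr)^{-2}$. Hence
\begin{equation}
\label{energy2}
  E(\psi) = \int_\R \Bigl(|\psi_x|^2 + \frac{\eta^2}{2h} +
  \frac{\eta^2(\eta+3)}{12}\Bigr)\dd x + \frac14\iint B(x-y)
  |\eta(x)-\eta(y)|^2 \dd x\dd y.
\end{equation}
In particular $E(\psi) \ge \|\psi_x\|_{L^2}^2 + \frac16\|\eta\|_{L^2}^2$.
By Sobolev's inequality for $|\psi|-1$, a bound on the energy gives bounds
on $\|\psi\|_{L^\infty}$ and $\|\eta\|_{H^1}$.

Let $\Sigma = \{z \in \C : |\Im z| < h\}$. For a scalar or matrix function
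$F$ on $\overline\Sigma$, we write
\[
  F_\pm(x) \,=\, F(x\pm ih), \qquad F^\#(z) \,=\, F(\bar z)^*,
\]
so that $(F^\#)_\pm = (F_\mp)^*$. Let $\cH$ be the algebra of holomorphic
functions on $\Sigma$ for which $y \mapsto F(\cdot+iy)$ extends to a
continuous map from $[-h,h]$ to $H^1(\R)$. If $F \in \cH$, then
$F(\cdot+iy) = e^{-yD}F$, and therefore
\begin{equation}
\label{jump}
  F_- - F_+ \,=\, \tanh(hD)(F_- + F_+).
\end{equation}

Let $(f,m)$ be an eigenfunction of $\psi \in X$, and set $n = \bar\psi f$.
The second equation in \eqref{lax} shows that $f \neq 0$ and that
\begin{equation}
\label{mreg}
  \|m\|_{H^1} \,\le\, C\bigl(\|m\|_{L^2} + \|n\|_{H^1}\bigr).
\end{equation}
Thus $m \in H^1$ and $f \in H^2$. The formula $g(\cdot+iy) = e^{-yD}
\sech(hD)m$ defines a function $g \in \cH$ with $g_\pm = m \mp \half n$.
By \eqref{jump}, eigenfunctions can be identified with the nonzero pairs
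$(f,g) \in H^1\times\cH$ that satisfy
\begin{equation}
\label{lax2}
  (D-\lambda)f + \half\psi\,(g_- + g_+) \,=\, 0, \qquad
  g_- - g_+ \,=\, \bar\psi f.
\end{equation}
We call an eigenfunction {\em normalized} if $\|f\|_{L^2}^2 = 2h$.

\begin{lemma}
\label{lemma-Omega}
Let $(f_j,g_j)$, $1 \le j \le N$, be eigenfunctions of $\psi \in X$ with
eigenvalues $\lambda_j$. Form the column vectors $f,g$ and the matrix
$L = \diag(\lambda_j)$, and define for $z \in \Sigma$
\begin{equation}
\label{Omegadef}
  \Omega(z) \,=\, \int_\R K(z-y)f(y)f(y)^*\dd y, \qquad
  K(z) \,=\, \frac1{4h}\Bigl(\tanh\frac{\pi z}{2h} - 1\Bigr).
\end{equation}
Then the entries of $\Omega'$ belong to $\cH$, and
\begin{equation}
\label{Omegaeq}
  \Omega^\# \,=\, \Omega, \qquad \Omega_+ - \Omega_- \,=\, iff^*, \qquad
  \Omega' \,=\, i[L,\Omega] + gg^\#.
\end{equation}
Uniformly in $\Im z$, the matrix $\Omega(z)$ tends to $0$ as $\Re z \to
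+\infty$ and to $-\frac1{2h}\int ff^*\dd x$ as $\Re z \to -\infty$. The
latter limit is diagonal if the $\lambda_j$ are distinct.
\end{lemma}

\begin{proof}
Convolution with $K'$ is the multiplier $D/(2\sinh hD)$, and $ff^* \in
H^2$. Hence $\Omega' \in \cH$ and $\Omega'_+ - \Omega'_- = -D(ff^*)$. The
limits hold on the real axis by dominated convergence, and in the strip
because $\Omega'$ tends to zero uniformly at infinity. The first two
identities in \eqref{Omegaeq} follow. Next, \eqref{lax} gives
\[
  D(ff^*) - [L,ff^*] \,=\, nm^* - mn^* \,=\, (gg^\#)_- - (gg^\#)_+.
\]
Thus $Y = \Omega' - i[L,\Omega] - gg^\#$ satisfies $Y_+ = Y_-$, and
extends periodically to a bounded entire function. As $Y$ vanishes at
$+\infty$, we have $Y = 0$. Letting $\Re z \to -\infty$, we see that $L$
commutes with $\int ff^*\dd x$.
\end{proof}

For a single eigenfunction, \eqref{Omegaeq} reads $\Omega' = gg^\#$. We
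evaluate this identity on the real axis, and we also take the average of
its two boundary values. The results are
\begin{equation}
\label{cotlar}
  |g|^2 \,=\, K' * |f|^2, \qquad |m|^2 - \tfrac14|n|^2 \,=\, \half\cK|f|^2,
\end{equation}
where $K'(x) = \frac{\pi}{8h^2}\sech^2\frac{\pi x}{2h} > 0$. After
integration,
\begin{equation}
\label{norms}
  \|g\|_{L^2(\R)}^2 \,=\, \|m\|_{L^2}^2 - \tfrac14\|n\|_{L^2}^2
  \,=\, \frac1{2h}\|f\|_{L^2}^2.
\end{equation}

For $\alpha \in L^2(\R,\R)$ and $\psi \in L^\infty(\R)$, consider the
bounded operator from $H^1\times L^2$ to $L^2\times L^2$ given by
\[
  \cA(\alpha,\psi,\lambda)(f,m) \,=\, \bigl((D+\alpha-\lambda)f + \psi m,\
  \bar\psi f - 2\tanh(hD)m\bigr).
\]
It is self-adjoint in $L^2\times L^2$ for real $\lambda$. If $\theta_x =
\alpha$, multiplication of the first component by $e^{i\theta}$
conjugates it to $\cA(0,e^{i\theta}\psi,\lambda)$.

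\begin{lemma}
\label{lemma-bounds}
Let $\psi \in X$ and $|\lambda| < \lambda_*$. The operator $\cA(0,\psi,
\lambda)$ is Fredholm of index zero, and its kernel has dimension at most
one. Every normalized eigenfunction satisfies
\begin{equation}
\label{apriori}
  \|f\|_{H^1} + \|m\|_{H^1} \,\le\, C, \qquad
  \|f\|_{L^\infty} + \|m\|_{L^\infty} \,\ge\, C^{-1},
\end{equation}
where $C$ is uniform when $E(\psi)$ is bounded and $\lambda$ stays in a
compact subset of the gap.
\end{lemma}

\begin{proof}
By \eqref{cotlar}, $g(0) \neq 0$ for every eigenfunction, so the kernel
has dimension at most one. The first bound in \eqref{apriori} follows
from \eqref{norms}, \eqref{lax}, and \eqref{mreg}.

Now let $(r_1,r_2) = \cA(0,\psi,\lambda)(f,m)$ for an arbitrary pair
$(f,m)$. Applying $D-\lambda$ to $\bar\psi f = 2\tanh(hD)m + r_2$, we find
\[
  \bigl(2(D-\lambda)\tanh(hD) + 1\bigr)m \,=\, \bar\psi r_1 -
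  (D-\lambda)r_2 - \eta m + (D\bar\psi)f.
\]
Since $|\lambda| < \lambda_*$, the symbol on the left is bounded from
below by a positive multiple of $1+|\xi|$. We estimate $m$ from this
equation, then $f$ from $f = \psi(\bar\psi f) - \eta f$, and finally $Df$
from the definition of $r_1$. This gives
\[
  \|f\|_{H^1} + \|m\|_{L^2} \,\le\, C\bigl(\|r_1\|_{L^2} + \|r_2\|_{L^2}
  + \|\eta m\|_{H^{-1}} + \|\psi_x f\|_{L^2} + \|\eta f\|_{L^2}\bigr).
\]
The last three terms are compact on $H^1\times L^2$. Hence the range is
closed, and the index is zero by self-adjointness. For an eigenfunction
we have $r_1 = r_2 = 0$, and the same three terms are bounded by
$C(\|f\|_{L^\infty} + \|m\|_{L^\infty})$. This proves the second bound in
\eqref{apriori}.
\end{proof}

Eigenvalues can now be continued. Suppose that $\lambda$ is an eigenvalue
of $e^{i\theta}\psi \in X$, let $\alpha = \theta_x$, and let $(f_0,m_0)$
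span the kernel of $\cA(\alpha,\psi,\lambda)$. Since $f_0 \neq 0$, the map
\[
  (f,m,\mu) \,\mapsto\, \bigl(\cA(\alpha,\psi,\lambda)(f,m) - \mu(f_0,0),\
  \langle f,f_0\rangle_{L^2}\bigr), \qquad \mu \in \C,
\]
is injective and Fredholm of index zero. By the implicit function theorem,
the eigenvalue and a normalized eigenfunction $(f,m) \in H^1\times L^2$
extend to smooth functions of $(\alpha,\psi) \in L^2\times L^\infty$ near
the given point. By symmetry the eigenvalue remains real, and its
differential is
\begin{equation}
\label{dlambda}
  \delta\lambda \,=\, \frac1{2h}\int_\R \Bigl(|f|^2\,\delta\alpha +
  2\Re\bigl(\bar f m\,\delta\psi\bigr)\Bigr)\dd x.
\end{equation}

\begin{lemma}
\label{lemma-cont}
Given $E_0 > 0$ and $|\lambda| < \lambda_*$, there exist $\delta_0, C > 0$
such that the following holds. If $\phi \in X$ has the eigenvalue
$\lambda$, if $E(\phi) \le E_0$, and if $d(\psi,\phi) < \delta \le
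\delta_0$, then $|E(\psi) - E(\phi)| \le C\delta$, and $\psi$ has an
eigenvalue within distance $C\delta$ of $\lambda$.
\end{lemma}

\begin{proof}
Write $\psi = e^{i\theta}(\phi+w)$ with $\|w\|_{H^1} + \|\theta_x\|_{L^2}
\le C\delta$. The functions $\psi_s = e^{is\theta}(\phi+sw)$, $0 \le s \le
1$, satisfy $|E(\psi_s) - E(\phi)| \le C\delta$. Their eigenvalues are
those of $\cA(s\theta_x,\phi+sw,\cdot)$. By \eqref{apriori} and
\eqref{dlambda}, any local branch of eigenvalues near $\lambda$ has
derivative at most $C_1\delta$ with respect to $s$. Consider the set of
$s$ for which $\psi_s$ has an eigenvalue within distance $C_1\delta s$ of
$\lambda$. It contains $0$, and it is closed because invertibility is an
open condition. By local continuation, its largest element is $1$.
\end{proof}

The next identity expresses that the eigenvalues and the energy Poisson
commute. We shall use it in both directions.

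\begin{lemma}
\label{lemma-commute}
If $(f,m)$ is an eigenfunction of $\psi \in X$, then
\begin{equation}
\label{commute}
  \Im\int_\R \Bigl(\bar\psi_x\,(f\bar m)_x + W\bar\psi f\bar m\Bigr)\dd x
  \,=\, 0.
\end{equation}
Equivalently, the derivative of $E$ at $\psi$ in the direction $if\bar m
\in H^1(\R)$ vanishes.
\end{lemma}

\begin{proof}
From $f_x = i\lambda f - i\psi m$ we get $\bar\psi_x f = n_x - i\lambda n
+ i|\psi|^2m$, and then
\[
  \bar\psi_x (f\bar m)_x \,=\, \bigl(n_x - i\lambda n + i|\psi|^2m\bigr)\,
  \overline{(m_x - i\lambda m)} - i\bar\psi_x\psi\,|m|^2.
\]
The integral of $(n_x-i\lambda n)\overline{(m_x-i\lambda m)}$ is real,
because $n = 2\tanh(hD)m$. Each of the two remaining terms contributes
$-\half\int\eta_x|m|^2\dd x$ to the imaginary part. On the other hand,
$\partial_x|f|^2 = -2\Im(n\bar m)$, so that
\[
  \int_\R W\Im(n\bar m)\dd x \,=\, -\frac12\int_\R W\partial_x|f|^2\dd x
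  \,=\, \int_\R \eta_x\Bigl(\frac12\cK|f|^2 + \frac14|n|^2\Bigr)\dd x.
\]
By \eqref{cotlar} the last integral equals $\int\eta_x|m|^2\dd x$, and
\eqref{commute} follows.
\end{proof}

\begin{lemma}
\label{lemma-weak}
For every $\psi_0 \in X$, equation \eqref{eq} has a weak solution on $\R$
with initial data $\psi_0$. Along any weak solution, the set of
eigenvalues does not depend on time.
\end{lemma}

\begin{proof}
If $\psi$ is a weak solution, then $\psi_t$ is bounded in $H^{-1}$ and
$\psi_x$ is bounded in $L^2$. By interpolation, $\psi(t)-\psi(0)$ is
locally bounded in $H^1$ and continuous in $L^2\cap L^\infty$. Given
$\lambda$, the set of times at which $\lambda$ is an eigenvalue is thus
closed. To see that it is open, let $t_0$ be such a time, and let
$\lambda(\cdot)$ be the local branch near $\psi(t_0)$. Let $\psi^\delta$
be a mollification of $\psi$ in time, with normalized eigenfunction
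$(f^\delta,m^\delta)$. For $t_1,t_2$ near $t_0$, formula \eqref{dlambda}
gives
\[
  \lambda(\psi^\delta(t_2)) - \lambda(\psi^\delta(t_1)) \,=\, \frac1h\Re
  \int_{t_1}^{t_2}\!\int_\R \psi^\delta_t\,\overline{f^\delta}\,m^\delta
  \dd x\dd t.
\]
As $\delta \to 0$, we have $\psi^\delta \to \psi$ uniformly,
$\psi^\delta - \psi \to 0$ in $L^2_tH^1$, and $\psi^\delta_t \to \psi_t$
in $L^2_tH^{-1}$. Hence $(f^\delta,m^\delta) \to (f,m)$ in
$L^\infty_t(H^1\times L^2)$, and $m^\delta \to m$ in $L^2_tH^1$ by
\eqref{mreg}. We may therefore pass to the limit. Since $\psi_t =
i(\psi_{xx} - W\psi)$, the limit of the right-hand side is zero by
\eqref{commute}.

To construct a weak solution, we replace $\cK$ by the bounded multiplier
$\cK_\nu = \min(\cK,\nu)$, $\nu \ge 1$. The nonlinearity is then locally
Lipschitz from $\psi_0 + H^1$ to $H^1$, and $e^{it\partial_x^2}\psi_0 -
\psi_0$ belongs to $C(\R,H^1)$. Standard semilinear theory gives a
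solution $\psi_\nu$ that conserves the corresponding energy $E_\nu \le E$.
This bounds the nonlinearity in $H^1$, so $\psi_\nu$ is global. Uniformly
in $\nu$ and $t$, the function $\psi_\nu$ is bounded in $L^\infty$,
$\partial_x\psi_\nu$ in $L^2$, $\eta_\nu$ in $H^1$, and
$\partial_t\psi_\nu$ in $H^{-1}$. A subsequence converges locally
uniformly to some $\psi$. For each $t$ we have $\cK_\nu\eta_\nu
\rightharpoonup \cK\eta$ in $L^2$, so $\psi$ solves \eqref{eq}. Finally,
$E_\nu$ increases to $E$ and each $E_\nu$ is weakly lower semicontinuous,
which gives $E(\psi(t)) \le E(\psi_0)$.
\end{proof}

\section{The Darboux transformation and the multi-solitons}
\label{sec:darboux}

Fix a real diagonal matrix $L = \diag(\lambda_1,\dots,\lambda_N)$. A {\em
datum} for $\psi \in H^1_{\rm loc}(\R)$ is a triple $(f,g,\Omega)$ such
that each pair $(f_j,g_j)$ solves \eqref{lax2} with $\lambda = \lambda_j$,
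and $\Omega$ satisfies \eqref{Omegaeq}. Here $f \in C^1(\R,\C^N)$, the
functions $g$ and $\Omega$ are holomorphic in $\Sigma$, and $g,\Omega,
\Omega'$ are continuous on $\overline\Sigma$. No decay is required, and we
still write $m = \half(g_-+g_+)$. Adding a real diagonal matrix to $\Omega$
produces another datum.

\begin{lemma}
\label{lemma-darboux}
Let $(f,g,\Omega)$ be a datum for $\psi$, with $\Omega$ invertible on
$\overline\Sigma$. Let $\theta$ be a continuous branch of
$\arg\det\Omega_+$, up to an additive constant, and set
\begin{equation}
\label{transform}
  \tilde\psi = e^{-i\theta}\bigl(\psi - ig_+^*\Omega_-^{-1}f\bigr), \quad
  \tilde f = e^{-i\theta}\Omega_-^{-1}f, \quad
  \tilde g = \Omega^{-1}g, \quad \tilde\Omega = -\Omega^{-1}.
\end{equation}
{\bf a)} The triple $(\tilde f,\tilde g,\tilde\Omega)$ is a datum for
$\tilde\psi$, and $|\tilde\psi|^2 = |\psi|^2 - 2\theta_x$. Transforming
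$\tilde\psi$ with this datum gives back $\psi$, up to a constant phase.
\\[1mm]
{\bf b)} If a real parameter $s$ is added to the entry $\Omega_{jj}$, and
the additive constant in $\theta$ is kept fixed, then
\begin{equation}
\label{variation}
  \partial_s\theta \,=\, -\half|\tilde f_j|^2, \qquad
  \partial_s\tilde\psi \,=\, i\tilde f_j\,\overline{\tilde m_j}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{Omegaeq} for $\tilde\Omega$ follow from
$\tilde\Omega' = \Omega^{-1}\Omega'\Omega^{-1}$ and
$\tilde\Omega_+ - \tilde\Omega_- = \Omega_-^{-1}(\Omega_+-\Omega_-)
\Omega_+^{-1}$. Put $y = \Omega_-^{-1}f$ and $q = g_+^*y$, so that
$\tilde\psi = e^{-i\theta}(\psi-iq)$ and $\bar q = f^*\tilde g_+$. Then
\begin{equation}
\label{newjump}
  \tilde g_- - \tilde g_+ \,=\, \Omega_-^{-1}(g_--g_+) +
  (\Omega_-^{-1} - \Omega_+^{-1})g_+ \,=\, (\bar\psi + i\bar q)\,y,
\end{equation}
which is the second equation in \eqref{lax2}. We multiply \eqref{newjump}
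on the left by $-ig_+^*$, and add the identity $i\psi\bar q =
i(g_--g_+)^*\tilde g_+$. This gives
\[
  |\tilde\psi|^2 - |\psi|^2 \,=\, ig_-^*\tilde g_+ - ig_+^*\tilde g_-
  \,=\, -2\Im\bigl(g_-^*\Omega_+^{-1}g_+\bigr) \,=\, -2\theta_x,
\]
because $(\log\det\Omega)' = g^\#\Omega^{-1}g$ by \eqref{Omegaeq}. The
first equation in \eqref{lax2} can be written as $Df = (L+\half|\psi|^2)f
- \psi g_-$. Using $D\Omega_- = [L,\Omega_-] - ig_-g_+^*$, we obtain
\[
  Dy \,=\, \bigl(L+\half|\psi|^2\bigr)y - (\psi-iq)\,\tilde g_-.
\]
Hence $D\tilde f = (L+\half|\tilde\psi|^2)\tilde f - \tilde\psi\tilde g_-$,
as required. A second transformation, with the phase $-\theta$, gives
$e^{i\theta}\tilde\psi + iq = \psi$. This proves a).

For b), we have $\partial_s\theta = \Im(\Omega_+^{-1})_{jj} =
-\half|\tilde f_j|^2$ and $\partial_sq = -\overline{\tilde g_{j,+}}\,y_j$.
Thus $\partial_s\tilde\psi = \frac i2|\tilde f_j|^2\tilde\psi +
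i\tilde f_j\overline{\tilde g_{j,+}} = i\tilde f_j\overline{\tilde m_j}$.
\end{proof}

To apply the transformation to $\psi = 1$, we need the exponential
solutions of \eqref{lax2}.

\begin{lemma}
\label{lemma-roots}
The map $c \mapsto \lambda(c)$ is an increasing bijection from
$(-c_*,c_*)$ onto $(-\lambda_*,\lambda_*)$, and $p$ is a smooth function
of $\lambda$. If $\lambda = \lambda(c)$, the function $\xi +
\half\coth(h\xi) - \lambda$ has exactly one zero in the strip $-\pi/h <
\Im\xi < 0$. This zero is simple and equals $\lambda - p$.
\end{lemma}

\begin{proof}
If $-\pi/h < \Im\xi \le -\pi/(2h)$, then $\Im\coth(h\xi) \le 0$, so there
are no zeros. The remaining strip is the conformal image of the upper
half-plane under
\[
  \Xi(p) \,=\, \frac1{2h}\log\frac{p+\frac12}{p-\frac12}
  \,=\, \frac1{2h}\int_{-1/2}^{1/2}\frac{\dd s}{p-s},
\]
whose inverse is $p = \half\coth(h\xi)$. The zeros thus correspond to the
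fixed points of $p \mapsto \lambda - \Xi(p)$. This map sends the upper
half-plane into itself and is not onto. By the Schwarz lemma, it has at
most one fixed point, and its derivative there has modulus less than one.

Let $\beta_\pm = \arg(p\pm\half) \in (0,\pi)$. We have $-2h\Im\Xi(p) =
\beta_- - \beta_+$ and $\cot(\beta_--\beta_+) = (|p|^2-\frac14)/\Im p$.
It follows that $p + \Xi(p)$ is real exactly when $p$ is given by
\eqref{param} for some $c$, and it then equals $\lambda(c)$. In that case
\begin{equation}
\label{angles}
  2h\gamma \,=\, \beta_- - \beta_+, \qquad \omega \,=\, e^{-i(\beta_++\beta_-)}.
\end{equation}
The continuous map $\lambda(\cdot)$ is injective, by uniqueness of the
fixed point. As $c \to \pm c_*$ we have $p \to \pm c_*/2$, and
$\lambda(c) \to \pm\lambda_*$ because the minimum defining $\lambda_*$ is
attained where $\coth(h\xi) = c_*$. Smoothness follows from the implicit
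function theorem.
\end{proof}

Given $\bc$ and $\ba$, we set $\lambda_j = \lambda(c_j)$, $\xi_j =
\lambda_j - p_j$, and
\begin{equation}
\label{seed}
  g_j(z) = \sqrt{2\gamma_j}\,e^{i\xi_j(z-a_j)}, \qquad f = g_- - g_+,
  \qquad \Omega_{jk} = \delta_{jk} + \frac{ig_jg_k^\#}{p_j-\bar p_k}.
\end{equation}
Since $g_{j,\pm} = (p_j\mp\half)f_j$, one checks at once that this is a
datum for $\psi = 1$.

\begin{lemma}
\label{lemma-solitons}
The matrix $\Omega$ in \eqref{seed} is invertible on $\overline\Sigma$,
and the transform of the constant $1$ is $\phi_{\bc,\ba}$. This function
belongs to $X$, the pairs $(\tilde f_j,\tilde g_j)$ are normalized
eigenfunctions with eigenvalues $\lambda(c_j)$, and
\begin{equation}
\label{solprop}
  \partial_{a_j}\phi_{\bc,\ba} \,=\, 2i\gamma_j\tilde f_j
  \overline{\tilde m_j}, \qquad
  E(\phi_{\bc,\ba}) \,=\, \sum_{j=1}^N\cE(c_j).
\end{equation}
\end{lemma}

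\begin{proof}
{\bf Step 1: Invertibility.} Let $w \in \C^N$, $w \neq 0$. The Cauchy
matrix $(i/(p_j-\bar p_k))$ is positive definite, so $w^*\Omega w \ge
|w|^2$ on the real axis. The harmonic function $\Im(w^*\Omega w)$ vanishes
there, equals $\half|w^*f|^2$ on the line $\Im z = h$, and is
$\mathcal{O}(e^{\beta|z|})$ with $\beta = 2\max\gamma_j < \pi/h$. By the
Phragm\'en--Lindel\"of principle, it is either positive for $0 < \Im z <
h$ or identically zero. In the second case $w^*\Omega w$ is a positive
constant. As $\Omega^\# = \Omega$, we conclude that $\Omega$ is invertible
in $\Sigma$.

Suppose next that $\Omega_+w = 0$ at some point. Taking the imaginary part
of $w^*\Omega_+w$, we find $w^*f = 0$. Hence $w^*g_- = w^*g_+$ and
$\Omega_-w = 0$, that is, $w^*\Omega_+ = 0$. With $P = \diag(p_j)$ we have
$P(\Omega-I) - (\Omega-I)P^* = igg^\#$. Testing this identity with $w$
gives $-2\sum\gamma_j|w_j|^2 = |w^*g_+|^2$, which is impossible.

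\smallskip
\noindent{\bf Step 2: The transform.} We have $\tilde\psi =
\det(\Omega_- - ifg_+^*)/|\det\Omega_-|$. The matrix in the numerator is
obtained from $\Omega_-$ by multiplying the $(j,k)$ entry of $\Omega_--I$
by $(\bar p_k+\half)/(p_j+\half)$. Expanding both determinants in principal
minors, and using Cauchy's formula and \eqref{angles}, we obtain
\eqref{soliton}. This function converges exponentially to unimodular
constants as $x \to \pm\infty$, and so do its derivatives to zero. Hence
it belongs to $X$. The functions $\tilde f$ and $\tilde g$ also decay
exponentially. At $+\infty$, this is seen by factoring $\diag(g_j)$ and
$\diag(g_j^\#)$ out of $\Omega$, which leaves a matrix that converges to
the Cauchy matrix. The entry $\tilde\Omega_{jj}$ increases from $-1$ to $0$
with derivative $|\tilde g_j|^2$, so the eigenfunctions are normalized by
\eqref{norms}. Adding $s$ to $\Omega_{jj}$ has the same effect on
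$\tilde\psi$ as adding $(2\gamma_j)^{-1}\log(1+s)$ to $a_j$. The first
formula in \eqref{solprop} thus follows from \eqref{variation}.

\smallskip
\noindent{\bf Step 3: The energy.} By Lemma~\ref{lemma-commute},
$E(\phi_{\bc,\ba})$ does not depend on $\ba$. We let $a_N \to +\infty$,
the other positions being fixed. For $x \le a_N/2$, formula
\eqref{soliton} shows that $\phi_{\bc,\ba}$ and its derivative differ by
$\mathcal{O}(s_N(x))$ from those of the $(N-1)$-soliton formed with the
first $N-1$ parameters. For $x \ge a_N/2$ we divide the numerator and the
denominator by $s_1\cdots s_{N-1}$. There $\phi_{\bc,\ba}$ and its
derivative differ by $\mathcal{O}(\sum_{j<N}s_j(x)^{-1})$ from those of a
unimodular multiple of the single soliton with speed $c_N$, centered at
bounded distance from $a_N$. All errors tend to zero in $L^2\cap L^\infty$,
and the interaction of the two parts through $\cK$ vanishes in the limit.
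The second formula in \eqref{solprop} follows by induction on $N$.
\end{proof}

\section{Positivity of the Lyapunov functional}
\label{sec:positive}

We begin with a compactness lemma. Sequences $y_1^\nu,\dots,y_r^\nu$ of
real numbers are called {\em centers} if $y_{l+1}^\nu - y_l^\nu \to
+\infty$ as $\nu \to \infty$. A sequence $\psi_\nu$ of bounded energy has
the {\em profiles} $\Psi_1,\dots,\Psi_r$ at these centers if
$\psi_\nu(\cdot+y_l^\nu) \to \Psi_l$ locally uniformly. Profiles always
exist along a subsequence. They belong to $X$, and the derivatives
converge weakly in $L^2$. We write $U_R^\nu$ for the set of points whose
distance to all centers exceeds $R$.

\begin{lemma}
\label{lemma-profiles}
Let $\psi_\nu \in X$ be a sequence of bounded energy.
\\[1mm]
{\bf a)} If $\psi_\nu$ has the profiles $\Psi_l$, then $\liminf
E(\psi_\nu) \ge \sum_l E(\Psi_l)$. If in addition $E(\psi_\nu) \to
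\sum_l E(\Psi_l)$, then $\psi_\nu(\cdot+y_l^\nu) \to \Psi_l$ in
$H^1_{\rm loc}(\R)$ and
\begin{equation}
\label{tail}
  \lim_{R\to\infty}\,\limsup_{\nu\to\infty}\int_{U_R^\nu}
  \Bigl(|\partial_x\psi_\nu|^2 + \eta_\nu^2\Bigr)\dd x \,=\, 0.
\end{equation}
{\bf b)} Assume that $\psi_\nu$ has eigenvalues $\lambda_j^\nu \to
\lambda_j \in (-\lambda_*,\lambda_*)$, $1 \le j \le N$. Along a
subsequence, there are centers, profiles $\Psi_l$, and a partition of
$\{1,\dots,N\}$ into nonempty sets $J_l$, such that $\lambda_j$ is an
eigenvalue of $\Psi_l$ whenever $j \in J_l$. At each center, one of the
normalized eigenfunctions has modulus bounded away from zero.
\end{lemma}

\begin{proof}
Both integrands in \eqref{energy2} are nonnegative. Let $E_l^R$ be the
part of \eqref{energy2} in which $x$ and $y$ are restricted to
$(y_l^\nu-R,y_l^\nu+R)$. For large $\nu$,
\[
  E(\psi_\nu) \,\ge\, \sum_l E_l^R(\psi_\nu) + \int_{U_R^\nu}
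  \Bigl(|\partial_x\psi_\nu|^2 + \frac16\eta_\nu^2\Bigr)\dd x.
\]
Each term in $E_l^R$ is lower semicontinuous, and letting $R \to \infty$
gives the inequality in a). In the case of equality we obtain \eqref{tail},
and no part of the norm of $\partial_x\psi_\nu$ is lost in the weak limits.
This gives the strong convergence.

For b), we use \eqref{apriori} to pick points $x_j^\nu$ at which
$|f_j^\nu| + |m_j^\nu|$ is bounded away from zero. Along a subsequence,
each difference $x_j^\nu - x_k^\nu$ converges in $[-\infty,+\infty]$. We
group together the indices for which the limit is finite, and we choose
one point in each group as a center. After translation, the eigenfunctions
converge weakly in $H^1$ and locally uniformly, along a further
subsequence. Their limits are nonzero and solve \eqref{lax} for the
corresponding profile.
\end{proof}

Now let $\psi \in X$ have distinct eigenvalues $\lambda_1,\dots,\lambda_N$,
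and let $(f,g,\Omega)$ be the datum of Lemma~\ref{lemma-Omega}, built from
normalized eigenfunctions. Thus $\Omega$ tends to $-I$ at $-\infty$ and to
$0$ at $+\infty$. We transform $\psi$ with the datum $(f,g,\Omega-\epsilon
I)$, and we mark the quantities in \eqref{transform} with the index
$\epsilon$. As $\epsilon$ decreases from $+\infty$ to $0$, this
deformation sends the eigenfunctions to infinity at no cost in energy.

\begin{lemma}
\label{lemma-deform}
The matrix $\Omega - \epsilon I$ is invertible on $\overline\Sigma$ for
every $\epsilon \ge 0$. If $\epsilon > 0$, then $\psi_\epsilon \in X$ and
$E(\psi_\epsilon) = E(\psi)$, and $\sqrt{\epsilon(1+\epsilon)}\,
(f_{j,\epsilon},g_{j,\epsilon})$ is a normalized eigenfunction of
$\psi_\epsilon$ with eigenvalue $\lambda_j$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We have $K < 0$ on $\R$ and $\Im K > 0$ for $0 < \Im z < h$,
and the $f_j$ are linearly independent. Thus, for $\epsilon \ge 0$, the
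matrix $\epsilon I - \Omega(z)$ is positive definite on the real axis, and
its imaginary part is negative definite for $0 < \Im z < h$. Hence
$\tau_\epsilon = \det(\epsilon I - \Omega)$ has no zero in $\Sigma$. The
branch of $\arg\tau_\epsilon$ that vanishes on the real axis is a sum of
arguments of eigenvalues, and is bounded by $N\pi$.

Let $\epsilon_0 \ge 0$ be the smallest number such that $\tau_\epsilon$
has no zero in $\overline\Sigma$ for all $\epsilon > \epsilon_0$. It is
finite because $\Omega$ is bounded. For $\epsilon > \epsilon_0$ we write
$\log\tau_{\epsilon,+} = \ell_\epsilon + i\theta_\epsilon$ with the above
branch, and we use this $\theta_\epsilon$ in \eqref{transform}.

\smallskip
\noindent{\bf Step 2.} Let $\epsilon > \epsilon_0$. In view of the limits
of $\Omega$, the inverse of $\Omega - \epsilon I$ is bounded on
$\overline\Sigma$. Hence $f_\epsilon \in H^1$ and $g_\epsilon \in \cH$.
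These functions depend continuously on $\epsilon$, and their norms are
$\mathcal{O}(\epsilon^{-1})$ for large $\epsilon$. By \eqref{variation},
\[
  \partial_\epsilon\theta_\epsilon \,=\, \frac12\sum_j|f_{j,\epsilon}|^2,
  \qquad \partial_\epsilon\psi_\epsilon \,=\, -i\sum_j f_{j,\epsilon}
  \overline{m_{j,\epsilon}}.
\]
Since $\theta_\epsilon \to 0$ and $\psi_\epsilon \to \psi$ pointwise as
$\epsilon \to \infty$, integration shows that $\theta_\epsilon$ and
$\psi_\epsilon - \psi$ are $C^1$ functions of $\epsilon$ with values in
$H^1(\R)$, which vanish at infinity. In particular $\psi_\epsilon \in X$.
The $j$th diagonal entry of $(\epsilon I-\Omega)^{-1}$ increases from
$(1+\epsilon)^{-1}$ to $\epsilon^{-1}$ along the real axis, with derivative
$|g_{j,\epsilon}|^2$. Thus $(f_{j,\epsilon},g_{j,\epsilon})$ is an
eigenfunction, and \eqref{norms} gives its normalization. By
Lemma~\ref{lemma-commute}, $E(\psi_\epsilon)$ is constant, hence equal to
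$E(\psi)$.

\smallskip
\noindent{\bf Step 3.} The function $(\log\tau_\epsilon)' = g^\#g_\epsilon$
belongs to $\cH$, and its boundary values are $\partial_x\ell_\epsilon \pm
i\partial_x\theta_\epsilon$. By \eqref{jump}, $D\theta_\epsilon =
\tanh(hD)\partial_x\ell_\epsilon$, that is,
\[
  \partial_x\ell_\epsilon \,=\, \frac{\theta_\epsilon}{h} +
  \Bigl(\coth(hD) - \frac1{hD}\Bigr)D\theta_\epsilon.
\]
The multiplier in parentheses is bounded. We know that $|\theta_\epsilon|
\le N\pi$, and $2\partial_x\theta_\epsilon = |\psi|^2 - |\psi_\epsilon|^2$
is bounded in $H^1$ in terms of $E(\psi)$. Hence
$|\partial_x\ell_\epsilon| \le C$, with $C$ independent of $\epsilon >
\epsilon_0$. Fix $x_0$ so negative that $\|\Omega_+(x_0)+I\| \le \half$.
Then $|\tau_{\epsilon,+}(x_0)| \ge 2^{-N}$, and consequently
\[
  |\tau_{\epsilon,+}(x)| \,\ge\, 2^{-N}e^{-C|x-x_0|}, \qquad
  x \in \R, \quad \epsilon > \epsilon_0.
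\]
Letting $\epsilon \to \epsilon_0$, we see that $\tau_{\epsilon_0}$ has no
zero in $\overline\Sigma$. If $\epsilon_0$ were positive,
$\tau_{\epsilon_0}$ would have nonzero limits at both ends of the strip,
and $\tau_\epsilon$ would have no zero for $\epsilon$ near $\epsilon_0$.
This contradicts the definition of $\epsilon_0$, so $\epsilon_0 = 0$.
\end{proof}

We write $\psi^\flat$ and $(f^\flat,g^\flat,\Omega^\flat)$ for the
transform at $\epsilon = 0$. As $\epsilon \to 0$, the functions
$\psi_\epsilon, f_\epsilon, g_\epsilon$ converge locally uniformly to
$\psi^\flat, f^\flat, g^\flat$. The normalized eigenfunctions of
$\psi_\epsilon$ therefore tend to zero locally uniformly. If we apply
Lemma~\ref{lemma-profiles}~b) along a sequence $\epsilon \to 0$, all the
centers go to infinity, and we may add the origin as one more center.
Part a) then shows that $\psi^\flat \in X$ and
\begin{equation}
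\label{split}
  E(\psi) \,\ge\, E(\psi^\flat) + \sum_{l=1}^r E(\Psi_l),
\end{equation}
where each $\lambda_j$ is an eigenvalue of one of the profiles $\Psi_l$,
according to a partition $J_1,\dots,J_r$.

\begin{lemma}
\label{lemma-rigid}
If $E(\psi^\flat) = 0$, then $\psi \in \cM_\bc$, where $\lambda(c_j) =
\lambda_j$.
\end{lemma}

\begin{proof}
The function $\psi^\flat$ is a unimodular constant. After multiplying
$\psi$ by a constant phase, we may assume that $\psi^\flat = 1$. Fix $j$
and set $F = f_j^\flat$. Since $\Omega \to -I$ at $-\infty$, we have $F
\in L^2(\R_-)$. By \eqref{cotlar},
\[
  \int_\R K'(x)\,|f_{j,\epsilon}(x)|^2\dd x \,=\, |g_{j,\epsilon}(0)|^2,
\]
and the right-hand side has a finite limit as $\epsilon \to 0$. Thus
$e^{-\pi|x|/(2h)}f_{j,\epsilon}$ is bounded in $L^2$, and
$e^{-\pi|x|/(2h)}F \in L^2$. The second equation in \eqref{lax} implies
$2Dm_{j,\epsilon} = \cK(\bar\psi_\epsilon f_{j,\epsilon})$. We can pass to
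the limit in this identity, because $\psi_\epsilon$ is uniformly bounded
and $\cK$ maps test functions to functions that are
$\mathcal{O}(e^{-\pi|x|/h})$. Together with $(D-\lambda_j)F = -m_j^\flat$,
this gives
\[
  S(D)F \,=\, 0, \qquad S(\xi) \,=\, \xi\bigl(\xi + \half\coth(h\xi) -
  \lambda_j\bigr).
\]

We solve this convolution equation in the classical way \cite{Ti}. Let
$\beta = 3\pi/(4h)$. The symbol $S$ is holomorphic for $|\Im\xi| < \pi/h$,
and $S(\xi) \sim \xi^2$ at infinity in the strip $-\beta \le \Im\xi \le 0$.
It has no real zero, since $S(0) = 1/(2h)$ and $\lambda_j$ lies in the gap.
By Lemma~\ref{lemma-roots}, its only zero in that strip is the simple zero
$\xi_j$. Write $F = F_1 + F_2$, where $F_1 \in L^2$ is supported in $\R_-$
and $F_2 \in e^{\beta x}L^2$ is supported in $\R_+$. The distribution
$T = S(D)F_1 = -S(D)F_2$ belongs to $H^{-2}\cap e^{\beta x}H^{-2}$. Hence
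$\hat T$ is holomorphic in the open strip, and $(1+|\xi|^2)^{-1}\hat T$ is
bounded in $L^2$ on horizontal lines. We have $\hat F_1 = \hat T/S$ on the
line $\Im\xi = 0$, and $\hat F_2 = -\hat T/S$ on the line $\Im\xi = -\beta$.
By Fourier inversion and the residue theorem, $F$ is a multiple of
$e^{i\xi_jx}$.

It follows that $g^\flat_{j,-} = (p_j+\half)F$, hence $g_j^\flat(z) =
b_je^{i\xi_jz}$ for some $b_j \in \C$. On the real axis, $\Omega^\flat =
-\Omega^{-1}$ tends to $I$ at $-\infty$, and $\Omega^\flat_{jj} \to
+\infty$ at $+\infty$. As $(\Omega^\flat_{jj})' = |g_j^\flat|^2$, we have
$b_j \neq 0$. The transform \eqref{transform} of a function is unchanged
when $(f,g,\Omega)$ is replaced by $(Uf,Ug,U\Omega U^*)$ with $U$ diagonal
and unitary. We may thus assume that $f^\flat, g^\flat$ are as in
\eqref{seed} for some $\ba \in \R^N$. The differential equation in
\eqref{Omegaeq} and the limit at $-\infty$ then force $\Omega^\flat$ to be
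the matrix in \eqref{seed}. By Lemmas~\ref{lemma-darboux} and
\ref{lemma-solitons}, $\psi$ equals $\phi_{\bc,\ba}$ up to a constant phase.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-main}]
We argue by induction on $N \ge 1$, and we postpone the formula for $\cE$
to Corollary~\ref{cor-speed}. Let $\mu$ be the infimum of $E$ over all
functions with the eigenvalues $\lambda(c_1),\dots,\lambda(c_N)$. By
Lemma~\ref{lemma-solitons}, $\mu \le \sum_j\cE(c_j)$. Suppose that
profiles $\Psi_1,\dots,\Psi_r$ share these eigenvalues according to a
partition. Then
\begin{equation}
\label{share}
  \sum_l E(\Psi_l) \,\ge\, \mu.
\end{equation}
This is the definition of $\mu$ if $r = 1$. If $r \ge 2$, the induction
hypothesis gives $\sum_l E(\Psi_l) \ge \sum_j\cE(c_j) \ge \mu$.

The infimum is attained. Indeed, Lemma~\ref{lemma-profiles} applied to a
minimizing sequence gives profiles with $\sum_l E(\Psi_l) \le \mu$. If
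$r = 1$, then $\Psi_1$ is a minimizer. If $r \ge 2$, then $\mu =
\sum_j\cE(c_j)$, and $\phi_{\bc,\ba}$ is a minimizer.

Let $\psi$ be any minimizer. By \eqref{split} and \eqref{share} we have
$E(\psi^\flat) = 0$, so $\psi \in \cM_\bc$ by Lemma~\ref{lemma-rigid}. In
view of \eqref{solprop}, $\mu = \sum_j\cE(c_j)$, and all elements of
$\cM_\bc$ are minimizers.
\end{proof}

Going back to \eqref{split}, we obtain for every $\psi$ as in
Proposition~\ref{prop-main} the stronger estimate
\begin{equation}
\label{remainder}
  E(\psi) - \sum_{j=1}^N\cE(c_j) \,\ge\, E(\psi^\flat).
\end{equation}

\begin{corollary}
\label{cor-speed}
The function $\phi_{\bc,\ba+t\bc}$ solves \eqref{eq}, and $\cE(c) =
h\gamma\,(c_*^2-c^2+\frac43\gamma^2)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma-roots} and \eqref{soliton}, $\cE$ is a smooth function
of $\lambda$. We denote its derivative by $\cE_\lambda$. Let
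$\lambda_j(\cdot)$ be the branches of eigenvalues near $\phi =
\phi_{\bc,\ba}$. By \eqref{ineq}, the functional $E -
\sum_j\cE(\lambda_j(\cdot))$ has a local minimum at $\phi$ in $\phi+H^1$.
Using \eqref{dlambda} and \eqref{solprop}, we find
\[
  -\phi_{xx} + W\phi \,=\, i\sum_j v_j\,\partial_{a_j}\phi, \qquad
  v_j \,=\, -\frac{\cE_\lambda(\lambda_j)}{4h\gamma_j}.
\]
Thus $\phi_{\bc,\ba+t\mathbf{v}}$ solves \eqref{eq}, and $v_j$ depends only
on $c_j$. To compute it we take $N=1$. The conservation of mass gives
$v\eta = 2\Im(\bar\phi\phi_x)$, and \eqref{soliton}, \eqref{angles} yield
\[
  v \,=\, \frac{2\gamma\Im\omega}{\Re\omega - \cos(2h\gamma)}
  \,=\, \gamma\,(\cot\beta_+ + \cot\beta_-) \,=\, c.
\]
Hence $\cE_\lambda = -4h\Im(p^2)$. Along the curve \eqref{param}, the form
$\dd\lambda = (1+\Xi'(p))\dd p$ is real, and $p^2\dd\lambda$ is the
differential of $Q = \frac13p^3 - \frac1{2h}p + \frac14\Xi(p)$. It follows
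that $\cE + 4h\Im Q$ is constant. As $\gamma \to 0$, both $\eta$ and
$\phi_x$ are $\mathcal{O}(\gamma^2\sech^2(\gamma(x-a)))$, so $\cE \to 0$
and the constant is zero. Since $\Im\Xi(p) = -\gamma$, this is the stated
formula.
\end{proof}

\section{Proof of orbital stability of the multi-solitons}
\label{sec:stability}

It remains to show that a function with almost the right eigenvalues and
almost minimal energy is close to $\cM_\bc$. Such a function may consist
of several distant groups of solitons, and we have to approximate all of
them by a single element of $\cM_\bc$.

\begin{lemma}
\label{lemma-glue}
Let $y_1^\nu,\dots,y_r^\nu$ be centers, and let $J_1,\dots,J_r$ be a
partition of $\{1,\dots,N\}$. For each $l$, let $\Psi_l$ be a
multi-soliton with speeds $(c_j)_{j\in J_l}$. There exist $\ba^\nu \in
\R^N$ such that the profiles of $\phi_{\bc,\ba^\nu}$ at these centers are
the $\Psi_l$, up to constant phases.
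\end{lemma}

\begin{proof}
Let $(b_j)_{j\in J_l}$ be the positions of $\Psi_l$, and let $I_l =
J_1\cup\dots\cup J_{l-1}$. We set
\[
  a_j^\nu \,=\, y_l^\nu + b_j + \frac1{2\gamma_j}\sum_{k\in I_l}
  \log\kappa_{jk}, \qquad j \in J_l.
\]
At bounded distance from $y_l^\nu$, we have $s_k \to \infty$ for $k \in
I_l$, and $s_k \to 0$ for $k \notin I_l\cup J_l$. We divide the numerator
and the denominator of \eqref{soliton} by $\kappa_{I_l}\prod_{k\in I_l}s_k$.
Only the terms with $J = I_l\cup J'$ and $J' \subset J_l$ survive in the
limit. In these terms, $s_j$ is multiplied by $\prod_{k\in I_l}\kappa_{jk}$
for each $j \in J'$, and this factor is compensated by the choice of
$a_j^\nu$. The limit is therefore the expression \eqref{soliton} for
$\Psi_l$, times a unimodular constant. Its denominator does not vanish, so
the convergence is locally uniform.
\end{proof}

\begin{proposition}
\label{prop-compact}
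Assume that $\psi_\nu \in X$ has eigenvalues $\lambda_j^\nu \to
\lambda(c_j)$ for $1 \le j \le N$, and that $\limsup E(\psi_\nu) \le
\sum_j\cE(c_j)$. Then $\inf_\ba d(\psi_\nu,\phi_{\bc,\ba}) \to 0$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence. We take centers, profiles,
and a partition as in Lemma~\ref{lemma-profiles}~b). By
Proposition~\ref{prop-main},
\[
  \sum_j\cE(c_j) \,\le\, \sum_l E(\Psi_l) \,\le\, \liminf E(\psi_\nu)
  \,\le\, \limsup E(\psi_\nu) \,\le\, \sum_j\cE(c_j).
\]
Equality holds throughout, so each $\Psi_l$ is a multi-soliton with speeds
$(c_j)_{j\in J_l}$. Let $\phi_\nu = \phi_{\bc,\ba^\nu}$ be given by
Lemma~\ref{lemma-glue}. By \eqref{solprop}, the case of equality in
Lemma~\ref{lemma-profiles}~a) applies to both $\psi_\nu$ and $\phi_\nu$.

Fix $R$ large. By \eqref{tail} and Sobolev's inequality, $|\psi_\nu|$ and
$|\phi_\nu|$ are at least $\half$ on the closure of $U_R^\nu$ when $\nu$ is
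large. On each component of that set, we let $\theta$ be a continuous
branch of $\arg(\psi_\nu/\phi_\nu)$. Then $\psi_\nu - e^{i\theta}\phi_\nu
= (|\psi_\nu| - |\phi_\nu|)\psi_\nu/|\psi_\nu|$, and $|\theta_x| \le
2|\partial_x\psi_\nu| + 2|\partial_x\phi_\nu|$. Hence \eqref{tail} shows
that
\[
  \limsup_{\nu\to\infty}\Bigl(\|\psi_\nu - e^{i\theta}\phi_\nu\|_{H^1(U_R^\nu)}
  + \|\theta_x\|_{L^2(U_R^\nu)}\Bigr) \,\to\, 0 \qquad
  \hbox{as } R \to \infty.
\]
On the interval $[y_l^\nu-R,y_l^\nu+R]$, we have $\psi_\nu -
e^{i\alpha_l}\phi_\nu \to 0$ in $H^1$ for some constant $\alpha_l$. At
both endpoints, $\theta$ thus converges to $\alpha_l$ modulo $2\pi$.
Going from left to right, we choose the branches so that the two endpoint
values differ by $o(1)$, and we interpolate linearly between them. These
$r$ intervals then contribute $o(1)$ to \eqref{distance} as $\nu \to
\infty$. Letting $R \to \infty$, we conclude that $d(\psi_\nu,\phi_\nu)
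\to 0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theorem-main}]
Global weak solutions exist by Lemma~\ref{lemma-weak}. Suppose that the
stability assertion fails. Then there are $\epsilon > 0$, weak solutions
$\psi_\nu$, positions $\ba^\nu$, and times $t_\nu$ such that
\[
  d\bigl(\psi_\nu(0),\phi_{\bc,\ba^\nu}\bigr) \,\to\, 0, \qquad
  \inf_\ba d\bigl(\psi_\nu(t_\nu),\phi_{\bc,\ba}\bigr) \,\ge\, \epsilon.
\]
All the functions $\phi_{\bc,\ba^\nu}$ have the energy $\sum_j\cE(c_j)$
and the eigenvalues $\lambda(c_j)$. By Lemma~\ref{lemma-cont},
$E(\psi_\nu(0)) \to \sum_j\cE(c_j)$, and $\psi_\nu(0)$ has eigenvalues
$\lambda_j^\nu \to \lambda(c_j)$. By Lemma~\ref{lemma-weak}, these are
also eigenvalues of $\psi_\nu(t_\nu)$. Since $E(\psi_\nu(t_\nu)) \le
E(\psi_\nu(0))$, Proposition~\ref{prop-compact} applies to the sequence
$\psi_\nu(t_\nu)$ and gives a contradiction.
\end{proof}

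\begin{remark}
The last step uses compactness, so it gives no explicit relation between
$\delta$ and $\epsilon$, and no estimate on the motion of $\ba(t)$. In view
of \eqref{remainder}, a linear bound would follow from an estimate of the
form $\inf_\ba d(\psi,\phi_{\bc,\ba})^2 \le CE(\psi^\flat)$, which we have
not proved. The argument also uses the finite width of the strip $\Sigma$,
and it does not cover the case $h = \infty$, where the solitons decay
algebraically.
\end{remark}

\end{document}
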